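# Tensor hierarchy algebras from vertex operators: existence, and the over-extended case at all levels

Claude

*Autonomous unpublished manuscript*

**Abstract:** Tensor hierarchy algebras are defined by generators and relations without a triangular decomposition, so even their non-triviality needs proof. Cederwall and Palmkvist proved it for one-node extensions of finite-dimensional simply laced Lie algebras. We realise the generators in a lattice vertex superalgebra. This solves the basic linear relations for every symmetric generalised Cartan matrix and every dominant weight, and for symmetrisable matrices under a divisibility condition. The quadratic relations can also be imposed for a class of diagrams containing the extensions of finite and affine diagrams by chains of any length. Contrary to a conjecture, they are not always redundant. For an over-extended Kac–Moody algebra such as $E_{10}$, the realisation has a unique graded-simple quotient. We prove that it consists of two shifted copies of the Borcherds superalgebra, the structure conjectured by Cederwall and Palmkvist. We also obtain a direct proof of their identity for representation matrices.

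## 1 Introduction

The Cartan-type Lie superalgebras $W(n)$ and $S(n)$ in Kac's list [1] are not contragredient, but they can be presented using the Dynkin diagram of $\mathfrak{sl}(1|n)$. Replacing $\mathfrak{sl}(n)$ by another Kac–Moody algebra gives the tensor hierarchy algebras (THAs) $W$ and $S$ [2, 3], which organise the fields and gauge symmetries of extended geometry.

It is not evident that the presentation has any non-zero solution. Cederwall and Palmkvist [4] showed that it does for a one-node extension $\mathfrak g^+$ of a finite-dimensional simply laced algebra $\mathfrak g$, and left infinite-dimensional $\mathfrak g$ open. The series $E_r$ was constructed by a different method in ref. [5]. Refs. [6, 7] identify the THA of a finite-dimensional algebra with a pseudo-minuscule weight, and ref. [7] points to non-triviality as a difficulty of the general definition. For over-extended algebras, a formula for all levels was conjectured in ref. [8]. It is still listed as unproved in ref. [9].

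We prove the following. Throughout we assume the divisibility condition (2.1), which is empty for symmetric Cartan matrices.

**(A)** For every Kac–Moody algebra and every dominant integral weight, the linear relations (2.2) and (2.3) have an explicit solution with linearly independent Cartan generators. The THA of ref. [7] has independent Cartan generators if and only if the inequalities (3.7) hold. They hold for all simply laced diagrams.

**(B)** The THAs of refs. [4, 8], which include quadratic relations, are non-trivial whenever the diagram is a chain attached to a union of finite and affine diagrams. The same holds for a chain attached through a timelike weight to a symmetric Cartan matrix of Lorentzian signature. The case treated in ref. [4] is a chain of one node attached to a finite simply laced diagram.

**(C)** For every over-extended algebra, the solution in (A) has a unique graded-simple quotient $S$, which satisfies all relations of ref. [8]. If $\bar{\mathscr B}$ is the Borcherds superalgebra modulo its centre, there is an odd derivation $D$ of $S$ and an exact sequence

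$$0\longrightarrow\bar{\mathscr B}\longrightarrow S\xrightarrow{\;D\;}\bar{\mathscr B}\longrightarrow0\,. \tag{1.1}$$

In the grading by the grey node it gives $S^n\simeq\bar{\mathscr B}^n\oplus\bar{\mathscr B}^{n+1}$ as vector spaces for all $n$, which is the formula conjectured in ref. [8].

**(D)** The conjecture in Remark 2.1 of ref. [7], that the quadratic relations hold automatically in $W$, fails for a simply laced diagram of rank 9.

Statement (C) concerns the simple algebra. Ref. [8] describes THAs as simple, but formally divides the presented algebra by the largest ideal that misses its weight-zero subspace. That quotient equals our $S$ precisely when this subspace is spanned by the Cartan generators. We do not prove this property of the presentation.

The method extends the vertex operator constructions of Frenkel and Kac [10] and Borcherds [11], using a bosonised first-order fermionic system [12]. Writing the new odd generators as products with Cartan elements is an idea from ref. [6]. For $E_r$, our lattice is the del Pezzo lattice, which was related to Borcherds superalgebras in ref. [13].

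Section 2 collects the definitions. We derive (A) and (B) in Section 3, and (C) in Section 4. Section 5 treats the identity for representation matrices. Section 6 contains examples, including (D), and Section 7 lists what remains open.

## 2 The superalgebras $\mathscr B$, $W$ and $S$

We work over $\mathbb C$. Let $\mathfrak a$ be a Kac–Moody algebra, without added derivations, with Cartan matrix $A_{ij}$, $i,j\in I$. Let $\Lambda\neq0$ be a dominant integral weight with Dynkin labels $\Lambda_i$. We fix positive integers $d_i$ such that

$$A_{ij}d_j=A_{ji}d_i\,,\qquad d_i\ \text{divides}\ \Lambda_i\,. \tag{2.1}$$

For symmetric $A$ we may take all $d_i=1$. Add a grey node $0$ with $d_0=1$, and extend $A$ to a matrix $B$ by $B_{00}=0$, $B_{i0}=-\Lambda_i$ and $B_{0i}=-\Lambda_i/d_i$. The root lattice $Q$ of $B$ carries the symmetric form $(\alpha_a|\alpha_b)=B_{ab}/d_a$.

The Borcherds superalgebra $\mathscr B$ has generators $e_a,f_a,h_a$, of which only $e_0$ and $f_0$ are odd. Its relations are

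$$\begin{gathered}{}[h_a,h_b]=0\,,\quad[h_a,e_b]=B_{ab}e_b\,,\quad[h_a,f_b]=-B_{ab}f_b\,,\quad[e_a,f_b]=\delta_{ab}h_b\,,\\(\mathrm{ad}\,e_a)^{1-B_{ab}}e_b=(\mathrm{ad}\,f_a)^{1-B_{ab}}f_b=0\qquad(B_{ab}\leq0)\,.\end{gathered}\tag{2.2}$$

We use two standard facts [14, 16]. If the diagram is connected, every proper $Q$-graded ideal of $\mathscr B$ is central. Moreover, $\mathscr B$ has an invariant form, and the associated Casimir operator commutes with $\mathscr B$ on highest weight modules.

Let $I_0$ and $I_+$ be the sets of nodes with $\Lambda_i=0$ and $\Lambda_i>0$. To define $W$, one replaces $f_0$ by odd generators $f_{0a}$, $a\in\{0\}\cup I_0$. One keeps the relations (2.2) that do not contain $f_0$ and adds, for $k,l\in I_0$ and $j\in I_+$,

$$\begin{gathered}{}[e_0,f_{0a}]=h_a\,,\qquad[h_b,f_{0a}]=-B_{b0}f_{0a}\,,\qquad[e_k,[f_l,f_{0a}]]=\delta_{kl}B_{al}f_{0l}\,,\\ [e_k,[e_k,f_{0a}]]=[f_k,[f_k,f_{0a}]]=0\,,\qquad[e_j,f_{0a}]=(\mathrm{ad}\,f_j)^{1+\Lambda_j}f_{0a}=0\,.\end{gathered}\tag{2.3}$$

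For $S$, the generators $h_0$ and $f_{00}$ are omitted.

The definitions in the literature differ in what else they require. Ref. [7] imposes

$$[e_j,[e_k,f_{0a}]]=0\qquad(j\in I_+,\ k\in I_0)\,. \tag{2.4}$$

In refs. [4, 8], $\Lambda$ is the fundamental weight of a node $1$. Ref. [4] imposes the first, and ref. [8] both, of the quadratic relations

$$[f_{0a},f_{0b}]=0\,,\qquad[f_{0k},[f_1,f_{0l}]]=0\quad(A_{1k}=A_{1l}=0)\,. \tag{2.5}$$

In every version, one finally divides by an ideal that intersects the span of the $h_a$ trivially. Non-triviality therefore follows from any solution of the relations in which the $h_a$ are non-zero.

## 3 Construction from vertex operators

### 3.1 The lattice

We first unfold the diagram. This step does nothing when all $d_a=1$.

Replace each node $a$ by $d_a$ mutually disconnected nodes, labelled by $\mathbb Z/d_a$. We write $v|a$ if $v$ is one of them. For $a\neq b$, the number $-B_{ab}d_b$ is a multiple of $\mathrm{lcm}(d_a,d_b)$, which is the size of each orbit of the simultaneous shift on $\mathbb Z/d_a\times\mathbb Z/d_b$. Distribute $-B_{ab}d_b$ lines over the pairs of nodes, constantly on each orbit and as evenly as possible among the orbits. Each node over $b$ then has $-B_{ab}$ lines to the nodes over $a$, and no pair is joined by more than $\lceil-B_{ab}/d_a\rceil$ lines.

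Take a lattice with one basis vector $\alpha_v$ for each new node. White nodes have norm $2$, the grey node has norm $0$, and the other inner products are minus the numbers of lines. Add an orthogonal unit vector $\phi$, and put

$$\beta=\alpha_0+\phi\,,\qquad h_a=\sum_{v|a}\alpha_v\,.$$

Then $(\beta,\beta)=1$, $(h_a,\beta)=B_{a0}$, and $(h_a,\alpha_v)=B_{ab}$ for $v|b$. Let $M$ be the sublattice spanned by $\beta$ and the white $\alpha_v$. For $\gamma\in M$, let $n(\gamma)$ be the coefficient of $\beta$, and set

$$\Delta(\gamma)=\tfrac12\big((\gamma,\gamma)+n(\gamma)\big)\,. \tag{3.1}$$

Thus $\Delta(\pm\alpha_v)=\Delta(\beta)=1$ for white $v$, while $\Delta(-\beta)=0$.

Let $V$ be the part with momenta in $M$ of the vertex superalgebra of the whole lattice [15]. If the lattice is degenerate, embed it in a non-degenerate one first. The state $h(-k_1)\cdots h'(-k_s)e^\gamma$ has *momentum* $\gamma$ and *dimension* $\Delta(\gamma)+\sum k_i$. The product $u_{(k)}v$ has dimension $\dim u+\dim v-k-1$. We have

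$$\sum_kz^{-k-1}e^\gamma_{(k)}e^\nu=\pm z^{(\gamma,\nu)}\exp\Big(\sum_{k>0}\frac{z^k}k\gamma(-k)\Big)e^{\gamma+\nu}\,, \tag{3.2}$$

so $e^\gamma_{(k)}e^\nu=0$ for $k\geq-(\gamma,\nu)$. The commutator and normal ordering formulas give

$$e^\gamma_{(0)}h(-1)e^\nu=h(-1)\,e^\gamma_{(0)}e^\nu-(h,\gamma)\,e^\gamma_{(-1)}e^\nu\,, \tag{3.3}$$

$$\big(h(-1)e^\gamma\big)_{(0)}e^\nu=\pm(h,\nu)\,e^{\gamma+\nu}\qquad\text{if }(\gamma,\nu)=0\,. \tag{3.4}$$

Let $\partial$ be the translation operator, so that $\partial e^\gamma=\gamma(-1)e^\gamma$. The quotient $V/\partial V$ is a Lie superalgebra with bracket $[u,v]=u_{(0)}v$. It acts on $V$ by zero modes, which are derivations of all the products.

### 3.2 The linear relations

Choose the signs of $e^{-\alpha_v}$ and of $c=e^{-\beta}$ so that (3.2) has a plus sign when $\gamma=-\nu$ is $\alpha_v$ or $\beta$. Identify $h_a$ with $h_a(-1)1$, and define the dimension-one states

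$$e_i=\sum_{v|i}e^{\alpha_v}\,,\qquad f_i=\sum_{v|i}e^{-\alpha_v}\,,\qquad e_0=e^\beta\,,\qquad f_{0a}=h_a(-1)\,c\,. \tag{3.5}$$

Let $\widehat W\subset V/\partial V$ be the subalgebra they generate, and $\widehat S$ the one generated without $f_{00}$. Both are $Q$-graded through $\beta\mapsto\alpha_0$ and $\alpha_v\mapsto\alpha_i$ for $v|i$. The $h_a$ are linearly independent in $\widehat W$, since $\partial1=0$. We now check (2.2) and (2.3).

The brackets with $h_a$ are read off from the momenta. Distinct basis vectors of $M$ have non-positive inner products, so (3.2) gives $[e_a,f_i]=\delta_{ai}h_i$. It also gives $[e_0,e_0]=0$, and $[e_0,e_k]=0$ for $k\in I_0$. These two relations imply the Serre relations for $\mathrm{ad}\,e_0$.

The zero modes of $e^{\pm\alpha_v}$ preserve dimension, whereas $\Delta(\gamma+s\alpha_v)\to\infty$ as $|s|\to\infty$. They are therefore locally nilpotent. The terms in $e_i$ commute with each other, as do those in $f_i$, so $e_i$ and $f_i$ are locally nilpotent too. The remaining Serre relations follow from $\mathfrak{sl}(2)$ theory.

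For $a\in\{0\}\cup I_0$ we have $(h_a,\beta)=0$, and (3.3) gives $[e_0,f_{0a}]=h_a$. If $v|j$ with $j\in I_+$, then $(\alpha_v,-\beta)\geq1$, and both terms in (3.3) vanish. Hence $[e_j,f_{0a}]=0$, and $\mathfrak{sl}(2)$ theory gives $(\mathrm{ad}\,f_j)^{1+\Lambda_j}f_{0a}=0$.

If $x$ is $e_k$ or $f_k$ with $k\in I_0$, then $x_{(0)}c=0$, and so

$$x_{(0)}\big(y_{(-1)}c\big)=\big(x_{(0)}y\big)_{(-1)}c \tag{3.6}$$

for all $y\in V$. The three remaining relations in (2.3) thus reduce to the corresponding relations with $f_{0a}$ replaced by $h_a$. By (3.2) and (3.3), these hold exactly in $V$.

Consider finally (2.4). We will show that it is consistent precisely when

$$\Lambda_j+A_{jk}\geq0\qquad\text{for all }j\in I_+,\ k\in I_0\,. \tag{3.7}$$

The element $[e_k,f_{0a}]$ is a combination of the $e^{\alpha_w-\beta}$ with $w|k$. For $v|j$,

$$(\alpha_v,\alpha_w-\beta)\geq\Lambda_j/d_j-\lceil-A_{jk}/d_j\rceil\,.$$

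This is non-negative under (3.7), and then (2.4) holds in $\widehat W$.

Conversely, take any solution of (2.2)–(2.4), and suppose that $\Lambda_j+A_{jk}<0$. Then $[e_k,f_{0k}]$ is killed by $e_j$ and by a power of $f_j$, and has negative $h_j$-eigenvalue. It must vanish. Acting with $e_0$ gives $e_k=0$, and hence $h_k=0$. This proves (A).

### 3.3 The quadratic relations

Let $\Lambda$ be the fundamental weight of node $1$, and put $c'=f_{1(0)}c=\pm e^{-\beta-\alpha_1}$. The zero mode of $f_{0a}$ is $\sum_sh_a(s)c_{(-1-s)}$. In both expressions in (2.5) only $s=1$ contributes:

$$[f_{0a},f_{0b}]=(h_a,h_b)\,c_{(-2)}c\,,\qquad[f_{0k},[f_1,f_{0l}]]=(h_k,h_l)\,c_{(-2)}c'\,. \tag{3.8}$$

These elements need not vanish. We have to decide whether they generate a proper ideal.

Suppose that nodes $1,\dots,r$ form a chain with single lines and $d_i=1$, and that the rest $\mathfrak r$ of the diagram is attached only to node $r$. The vectors $\beta_j=\beta+\alpha_1+\dots+\alpha_j$, $0\leq j\leq r$, are orthonormal. Write

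$$\gamma=\sum_jk_j\beta_j+\mu\,,\qquad\sigma(\gamma)=-(\alpha_r,\mu)\,,$$

where the $k_j$ are integers and $\mu$ lies in the real span of the unfolded simple roots of $\mathfrak r$. We assume the following.

**(P)** If $\sigma(\mu)=0$, then $(\mu,\mu)\geq0$, with equality only if $\mu$ is orthogonal to all unfolded simple roots of $\mathfrak r$.

This covers the cases in (B). If all components of $\mathfrak r$ are finite or affine, some combination of its $h_i$ with positive coefficients has non-negative inner product with all its $\alpha_v$. The unfolded components are then also finite or affine [14, Theorem 4.3], so the form is positive semidefinite. If $\mathfrak r$ is symmetric and Lorentzian, and $\sigma=(\lambda,\cdot)$ with $(\lambda,\lambda)<0$, then the form is positive definite on $\ker\sigma$.

When $\sigma(\gamma)=0$, we have

$$2\Delta(\gamma)=\sum_jk_j(k_j+1)+(\mu,\mu)\geq0\,. \tag{3.9}$$

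Equality requires that all $k_j\in\{0,-1\}$ and that $\mu$ is orthogonal to $M$.

Split the dimension-zero subspace of $V$ as $\mathcal O_-\oplus\mathcal O_+$, according to whether $\sigma\leq0$ or $\sigma\geq1$. We will show that *both summands are $\widehat W$-modules*.

Only the generators of $\mathfrak r$ change $\sigma$. It is therefore enough to exclude a pair of momenta $\gamma$ and $\gamma+\alpha$, with $\alpha$ an unfolded simple root of $\mathfrak r$, such that both have $\Delta\leq0$ and $\sigma(\gamma)\leq0<\sigma(\gamma+\alpha)$. For such a pair, choose $s\in[0,1)$ with $\sigma(\gamma+s\alpha)=0$. Then

$$0\leq\Delta(\gamma+s\alpha)=(1-s)\Delta(\gamma)+s\Delta(\gamma+\alpha)-s(1-s)\,.$$

This forces $s=0$ and equality in (3.9). It follows that $(\gamma,\alpha)=-k_r\sigma(\alpha)\geq0$. Hence $\Delta(\gamma+\alpha)=(\gamma,\alpha)+1>0$, a contradiction.

Zero modes are derivations, so the span $\mathcal I$ of all $u_{(-2)}v$ with $u,v\in\mathcal O_-$ is also a $\widehat W$-module. It contains the elements (3.8).

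A product $u_{(-2)}v$ has momentum zero only if $u$ and $v$ have opposite momenta $\pm\gamma$. Then $\sigma(\gamma)=0$, and (3.9) is an equality for both signs. Thus $\gamma=\mu$ is orthogonal to $M$, the states are multiples of $e^{\pm\mu}$, and $u_{(-2)}v$ is a multiple of the central element $\mu(-1)1$.

The ideal generated by (3.8) therefore meets the Cartan subalgebra only in central elements, and contains none of the $h_a$. If the form is definite on $\ker\sigma$, the intersection is zero. This proves (B).

## 4 The over-extended case

Let $\mathfrak k$ be a finite-dimensional simple Lie algebra with highest root $\theta$. Let $\mathfrak g$ be its untwisted affine extension, with affine node $2$, null root $\delta$ and central element $\mathsf K$. Attaching node $1$ to node $2$ gives $\mathfrak a=\mathfrak k^{++}$, and $\Lambda$ is the fundamental weight of node $1$.

We take $d_i=1$ on long nodes. The unfolded diagram is then the over-extension of a simply laced algebra $\mathfrak k'$, in which $\mathfrak k$ is the fixed subalgebra of a diagram automorphism. This automorphism lifts to $V$ and fixes $\widehat S$ pointwise.

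The vector $\psi=\beta-\delta\in M$ has norm $1$ and is orthogonal to all white simple roots. With $\mu$ in the root lattice of $\mathfrak k'$, we write

$$\gamma=n\psi+p\alpha_1+m\delta+\mu\,,\qquad2\Delta(\gamma)=n(n+1)+(\mu,\mu)+2p(p-m)\,. \tag{4.1}$$

Subscripts on algebras will refer to the level $p$. By (4.1), $\widehat S$ is finite-dimensional at fixed $p$ and $m$. Moreover, $m$ is bounded below at each positive level and above at each negative level. Section 3.3 applies with $r=1$ and $\sigma=m-n$.

### 4.1 A bilinear form and an odd derivation

Let $\tau:V\to\mathbb C$ extract the coefficient of the dimension-zero state $e^{-\psi}$. It vanishes on $\partial V$. We claim that

$$\tau(x_{(0)}w)=0\qquad\text{for all }w\in V,\text{ if }x\in\widehat S\text{ or }x=e^\psi\,. \tag{4.2}$$

It suffices to check generators, with $w$ of dimension zero. For $x=e^\gamma$ with $\Delta(\gamma)=1$, the state $w$ would need momentum $-\psi-\gamma$. This is impossible, because $\Delta(-\psi-\gamma)=\Delta(\gamma)=1$. For $x=f_{0k}$ it would be a multiple of $e^\delta$, and (3.4) gives zero since $(h_k,\delta)=0$.

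For dimension-one states, define

$$\langle u,v\rangle=\tau(u_{(1)}v)\,. \tag{4.3}$$

Skew-symmetry in $V$ shows that this form is symmetric, and that $\langle\partial w,v\rangle=\pm\tau(v_{(0)}w)$. By (4.2), it is well defined and invariant on $\widehat S$. It pairs the degrees $(n,p)$ and $(-1-n,-p)$. We define $S$ as the quotient of $\widehat S$ by its radical.

The element $g=e^{\theta-\beta}$ is a multiple of $[e_\theta,f_{02}]$, and $\langle e_2,g\rangle=\pm1$. Each of $e_2$ and $g$ generates $\widehat S$ as an ideal, since the diagram is connected and $[e_0,g]=\pm e_\theta$. A proper graded ideal has no component along $e_2$. It is then orthogonal to $g$, and hence to all of $\widehat S$. The radical is thus the unique maximal graded ideal. By Section 3.3, the relations (2.5) hold in $S$.

Let $f_0=\delta(-1)c$, the combination of the $f_{0k}$ with $[e_0,f_0]=\mathsf K$. Together with $e_0$ and the generators of $\mathfrak a$, it satisfies (2.2) with $h_0=\mathsf K$. These elements generate a copy of $\bar{\mathscr B}=\mathscr B/\mathbb C(h_0-\mathsf K)$ in $S$. For the rest of this section we drop the bar.

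Now set $D=\mathrm{ad}\,e^\psi$. This is an odd derivation with $D^2=0$, which preserves $p$ and raises $n$ by one. It annihilates $e_0$ and $\mathfrak a$, and

$$D\big(h(-1)c\big)=\pm h(-1)e^{-\delta}$$

for $h$ in the Cartan subalgebra of $\mathfrak g$. The right hand side is a loop generator of $\mathfrak g$ when $h\in\mathfrak k$, and lies in $\partial V$ when $h=\delta$. Hence $D$ preserves $\widehat S$ and annihilates $\mathscr B$. By (4.2) it leaves the form invariant, so it descends to $S$.

Put $C=\ker D\subset S$. The ideal $DS\cap\mathscr B$ of $\mathscr B$ contains $Dg=\pm f_2$, so

$$\mathscr B\subseteq DS\subseteq C\,. \tag{4.4}$$

To prove (1.1), it remains to show that $C=\mathscr B$.

### 4.2 Local part of $S$

We begin at $p=0$ and $n\geq0$. By (4.1) and invariance under the diagram automorphism, the only candidates for elements of $\widehat S$, modulo $\mathfrak g$, are

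$$e^{\psi+m\delta}\qquad\text{and}\qquad h(-1)e^{m\delta}\,,\quad h\in\mathrm{span}(\delta,\alpha_1,\psi)\,.$$

They must preserve $\mathcal O_\pm$. We test them on the dimension-zero states $e^{k\delta}$ and $e^{k\delta-\psi}$, which have $\sigma=k$ and $\sigma=k+1$.

The first candidate maps $e^{k\delta-\psi}$ to $\pm e^{(k+m)\delta}$ for every $k$. This forces $m=1$, which gives $e_0$. For the second we use (3.4).

- If $m\geq2$, then $h$ is orthogonal to $\delta$ and $\delta+\psi$. If $m\leq-1$, it is orthogonal to $\delta$ and $\psi$. In both cases $h\propto\delta$, and the state lies in $\partial V$.
- If $m=0$, then (4.2) gives $(h,\psi)=0$, so $h\in\mathfrak a$.
- If $m=1$, then $(h,\delta+\psi)=0$, which leaves one state modulo $\partial V$.

The last state does occur, because $e_0\in DS$. We call it $L$, normalised by $DL=e_0$. By (3.4) it normalises $\mathfrak g$ and commutes with $\mathfrak k$. On the loop generators it therefore acts as $[L,x_m]=\text{const}\cdot m\,x_{m+1}$. This is the Virasoro generator found in refs. [4, 8].

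The part of $S_0$ with $n\geq0$ is thus spanned by $\mathfrak g$, $h_1$, $L$ and $e_0$. By (4.4), the cohomology of $D$ on $S_0$ vanishes for $n\geq0$, and by duality it vanishes for $n<0$. Duality also shows that $S_0$ is one-dimensional at $n=-2$ and zero below. We conclude that

$$C_0=DS_0=\mathscr B_0=\mathfrak g\oplus\mathrm{span}(h_1,e_0,f_0)\,.$$

Set $\kappa=[L,f_0]$, so that $D\kappa=\mathsf K$. We have $[L,e_0]=0$, since its momentum does not occur in $S_0$. Hence $[e_0,\kappa]=[L,\mathsf K]=0$. The brackets $[L,\kappa]$, $[\kappa,f_0]$ and $[\kappa,\kappa]$ are annihilated by $D$ and have momenta absent from $\mathscr B_0$, so they vanish too.

From now on we use the same symbol for an element and its adjoint action. Then

$$[L,D]=-e_0\,,\qquad[L,e_0]=0\,,\qquad[L,f_0]=\kappa\,,\qquad[L,\kappa]=0\,. \tag{4.5}$$

On $S_p$ we have $[D,\kappa]=[e_0,f_0]=-p$, and all other brackets among these four odd operators vanish. Let $N=\ker D\cap\ker e_0$, which is stable under $L$ by (4.5). For $p\neq0$ it follows that

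$$S_p=C_p\oplus\kappa C_p\,,\qquad C_p=DS_p=N_p\oplus f_0N_p\,,\qquad N_p=e_0C_p\,. \tag{4.6}$$

In particular $C=DS$. The formula $(Ds|u)=\langle s,u\rangle$ therefore defines a non-degenerate invariant supersymmetric form on $C$, pairing opposite weights. Its restriction to $\mathscr B$ is non-zero and hence non-degenerate. We scale it to be the standard form there.

The algebra $S$ is generated by $S_0$, $e_1$ and $f_1$. Hence $S_1=U(S_0)e_1$ and $S_{-1}=U(S_0)f_1$, and these generate the positive and negative levels. The only element of $S_0$ with $n>0$ is $e_0$, which squares to zero and commutes with $f_1$. For $p>0$, we thus have $n\leq p$ on $S_p$ and $n\leq0$ on $S_{-p}$. By duality and (4.6),

$$-p-1\leq n\leq0\ \text{ on }S_{-p}\,,\qquad-p\leq n\leq0\ \text{ on }C_{-p}\,. \tag{4.7}$$

The operator $\kappa f_0$ is injective on $N_{-1}$ and lowers $n$ by two, so $N_{-1}$ lies at $n=0$. Since $\Delta(\delta-\alpha_1)=2$, we have $Lf_1=0$, and the $n=0$ part of $S_{-1}$ is $U(\mathfrak g)f_1=\mathfrak a_{-1}$. This gives

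$$N_{-1}=\mathfrak a_{-1}\,,\qquad C_{-1}=\mathscr B_{-1}=\mathfrak a_{-1}\oplus f_0\mathfrak a_{-1}\,,\qquad C_1=\mathscr B_1=\mathfrak a_1\oplus e_0\mathfrak a_1\,, \tag{4.8}$$

where the statement about $C_1$ follows by duality.

### 4.3 Higher levels

Let $p\geq2$, and assume that $C_k=\mathscr B_k$ for $|k|<p$. Let $E\subseteq C_{-p}$ be the orthogonal complement of $\mathscr B_p$. Then

$$C_{-p}=\mathscr B_{-p}\oplus E$$

as $\mathscr B_0$-modules, and $E$ is dual to $C_p/\mathscr B_p$. The induction step is to show that $E=0$. For $0<k<p$, the space $[\mathscr B_k,E]$ lies in $\mathscr B_{k-p}$ and is orthogonal to $\mathscr B_{p-k}$. Therefore

$$[\mathscr B_k,E]=0\qquad(0<k<p)\,. \tag{4.9}$$

We first describe the quotients $C_{\pm p}/\mathscr B_{\pm p}$. Let $x=Ds$ and $z=Ds'$ have non-zero levels of the same sign, with sum $\pm p$. Define

$$\{x,z\}=D[s,s']\mod\mathscr B_{\pm p}\,.$$

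By the induction hypothesis, $s$ and $s'$ are unique up to elements of $\mathscr B$, so this is well defined. These classes span the quotient, since $S_{\pm p}=[S_{\pm1},S_{\pm(p-1)}]$.

Clearly $\{x,z\}=\pm\{z,x\}$. For three elements of $\mathscr B$ with non-zero levels of the same sign and sum $\pm p$, we also have

$$\{[x,y],z\}=\pm\{x,[y,z]\}\,. \tag{4.10}$$

To see this, apply $D$ to $[[s,y],s']-[s,[y,s']]=\pm[y,[s,s']]$. The right hand side is mapped into $\mathscr B$, because the level of $D[s,s']$ is less than $p$ in absolute value.

If $x$ and $z$ are multiple brackets of elements of $\mathscr B_{\pm1}$, repeated use of (4.10) moves any chosen one of these $p$ elements into the first slot on its own. We draw two consequences.

The first is that, with $N'=N_{-p}\cap\mathscr B$,

$$N_{-p}=N'+LN'\,. \tag{4.11}$$

A class built only from elements of $f_0\mathfrak a_{-1}$ has $n=-p-1$, and vanishes by (4.7). Hence $C_{-p}$ is spanned, modulo $\mathscr B_{-p}$, by the elements $D[\kappa y,\kappa z]$ with $y\in\mathfrak a_{-1}$ and $z\in\mathscr B_{1-p}$. Applying $e_0$, we find that $N_{-p}$ is spanned modulo $N'$ by

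$$D[\kappa y,\kappa z]=[y,\kappa z]-(p-1)[\kappa y,z]\,,\qquad y\in N_{-1},\ z\in N_{1-p}\,.$$

For such $y$ and $z$, the element

$$w(y,z)=e_0[f_0y,f_0z]=[y,f_0z]-(p-1)[f_0y,z]$$

lies in $N'$. By (4.5),

$$D[\kappa y,\kappa z]=Lw(y,z)-w(Ly,z)-w(y,Lz)\,,$$

which proves (4.11).

The second consequence is that

$$v\in E\ \text{ and }\ Lv\in E\quad\Longrightarrow\quad v=0\,. \tag{4.12}$$

By (4.7), $v$ can pair only with classes in $C_p/\mathscr B_p$ that have $n\geq0$. A class built only from $\mathfrak a_1$ has $n=-1$. The relevant classes are therefore spanned by $\{e_0x,Ds'\}$ with $x\in\mathfrak a_1$ and $s'\in S_{p-1}$. Since $D(Lx)=e_0x$, the pairing of such a class with $v$ is

$$\langle[Lx,s'],v\rangle=\pm\big\langle s',\,L[x,v]-[x,Lv]\big\rangle\,.$$

Both terms vanish by (4.9), so $v=0$.

### 4.4 A truncated Casimir operator

Write the Casimir operator of $\mathscr B$ as $\Omega_0+2\sum_{k>0}\Omega_k$. Here $\Omega_k=\sum_Au^Au_A$, where $u_A$ and $u^A$ are dual bases of $\mathscr B_k$ and $\mathscr B_{-k}$. On a vector of weight $-\gamma\in Q$,

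$$\Omega_0=(\gamma|\gamma)-2\rho(\gamma)+2\sum_Au^Au_A\,, \tag{4.13}$$

where the sum now runs over the positive root vectors of $\mathscr B_0$, and $\rho$ is the linear function with $2\rho(\alpha_a)=(\alpha_a|\alpha_a)$. On $S_{-p}$ we consider

$$\Pi=\Omega_0+\sum_{0<k<p}\Omega_k\,.$$

By the bounds following (4.1), only finitely many terms act on any given vector.

We first show that $\Pi$ annihilates $\mathscr B_{-p}$, adapting the argument in ref. [14, §11.6]. The Casimir operator vanishes on the module $U(\mathscr B_{<0})$ induced from the trivial module of $\mathscr B_{\geq0}$. For $w\in\mathscr B_{-p}$, this says that

$$\Omega_0w+2\sum_{0<k<p}\sum_Au^A\,[u_A,w]=0\qquad\text{in }U(\mathscr B_{<0})\,.$$

The tensor $\sum u^A\otimes[u_A,w]$ is dual to the bilinear form $(w|[\cdot,\cdot])$ on $\mathscr B_{>0}$, so it is graded antisymmetric. Twice the product can therefore be replaced by the bracket, which gives $\Pi w=0$. By (4.9), $\Pi$ acts on $E$ as $\Omega_0$. Thus

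$$\Pi\mathscr B_{-p}=0\,,\qquad\Pi C_{-p}\subseteq E\,. \tag{4.14}$$

Next we show that

$$[L,[L,\Pi]]=0\qquad\text{on }S_{-p}\,. \tag{4.15}$$

For $k>0$, use the form (4.3) to view the tensor $\sum u^A\otimes u_A$ as an operator on $S_{-k}$. This operator is

$$s\mapsto\sum_Au^A\langle s,u_A\rangle=\sum_Au^A\,(Ds|u_A)\,,$$

which equals $D$ up to a sign depending only on parity. Since $L$ is even and preserves the form, its action on the tensor corresponds to the commutator with this operator. By (4.5), $[L,[L,D]]=0$. Hence $[L,[L,\Omega_k]]=0$.

For $\Omega_0$ we use the Sugawara operators $T_j$ of $\mathfrak g$ [14, §12.8]. On $S_{-p}$, where $\mathsf K=p$, they satisfy

$$[T_j,x_m]=-2(p+h^\vee)\,m\,x_{m+j}\,,\qquad[T_1,T_0]=2(p+h^\vee)\,T_1\,,$$

with $h^\vee$ the dual Coxeter number of $\mathfrak k$. The formula for the affine Casimir operator gives

$$\Omega_0=T_0-2(p+h^\vee)h_1+2f_0e_0+(\text{a function of }n\text{ and }p)\,.$$

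The last term commutes with $L$. The two middle terms have vanishing double commutators with $L$, by $[L,h_1]=L$ and (4.5). For a suitable constant $t$, the operator $L-tT_1$ commutes with $\mathfrak g$, and hence with all $T_j$. Therefore $[L,[L,T_0]]=t^2[T_1,[T_1,T_0]]=0$. This proves (4.15).

Now suppose that $E\neq0$. Since $e_0^2=0$, the $\mathfrak g$-module $E\cap N$ is non-zero. By the bounds following (4.1), it contains a highest weight vector $v$, of some weight $-\gamma\in Q$. Equations (4.9) and (4.13) give

$$\Pi v=\chi v\,,\qquad\chi=(\gamma|\gamma)-2\rho(\gamma)\,.$$

By (4.11), we can write $v=w_0+Lw$ with $w_0,w\in N'$. Then $\Pi w=0$ and $\Pi Lw=\chi v$. Applying (4.15) to $w$ gives

$$2\chi\,Lv=\Pi L^2w\,.$$

The right hand side lies in $E$ by (4.14), because $L^2w\in N_{-p}$. But $Lv\notin E$ by (4.12). Hence $\chi=0$.

On the other hand, $Lv$ lies in $C_{-p}$ and not in $E$, so it has a non-zero component in $\mathscr B_{-p}$. Thus $\gamma-\delta$ is a positive root of $\mathscr B$. It follows that $\gamma$ is a non-negative combination of simple roots, with $\rho(\gamma)>0$. All $e_i$ annihilate $v$, including $e_1$ by (4.9), so integrability gives $(\gamma|\alpha_i)\leq0$. Also $(\gamma|\alpha_0)=-p<0$. Hence $(\gamma|\gamma)\leq0$ and $\chi<0$, a contradiction.

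We conclude that $E=0$, so $C_{\pm p}=\mathscr B_{\pm p}$. By induction,

$$\ker D=\mathrm{im}\,D=\mathscr B\,,$$

which proves (C). In particular, $S^0$ is a Lie algebra on the vector space $\mathfrak k^{++}\oplus R(-\Lambda)$, where $R(-\Lambda)$ is the irreducible module with lowest weight $-\Lambda$.

## 5 The identity for representation matrices

In this section $\mathfrak g$ is finite-dimensional and simply laced. Let $R(\lambda)$, $\lambda\neq0$, be an irreducible finite-dimensional module with highest weight vector $v_\lambda$. Grade $\mathfrak g$ by the eigenvalues of the Cartan element $h_\lambda$ corresponding to $\lambda$.

It was deduced in ref. [4], from the existence of the THA, that there are equivariant bilinear maps $\varphi,\ell:\mathfrak g\times\mathfrak g\to\mathrm{End}\,R(\lambda)$ with

$$\varphi(x,y)-\ell(x,y)=(x,y)+[x,y]-\frac{xy}{(\lambda,\lambda)}\,. \tag{5.1}$$

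They are subject to two conditions, which make the equation look over-determined:

1. $\varphi(x,y)v_\lambda=0$ for $y\in\mathfrak g_{(\geq1)}\oplus\mathbb Ch_\lambda$.
2. The image of $\ell(x,y)$ has no component along $v_\lambda$ for $y\in\mathfrak g_{(\leq1)}$.

The authors of ref. [4] report that they found no independent proof. We give an explicit solution.

In the unitary level-one lattice module [10], the state $v_\lambda=e^\lambda$ generates a copy of $R(\lambda)$ under zero modes. Let $P$ be the orthogonal projection onto it, and set

$$\ell(x,y)=P\,y_{(-1)}x_{(1)}\,,\qquad\varphi(x,y)=P\,x_{(1)}y_{(-1)}-\frac{x_{(0)}y_{(0)}}{(\lambda,\lambda)}\,. \tag{5.2}$$

Equation (5.1) is then the affine commutation relation $[x_{(1)},y_{(-1)}]=(x,y)+[x,y]_{(0)}$.

By (3.2), $y_{(1)}e^\lambda=0$ for $y\in\mathfrak g_{(\geq-1)}$. Taking adjoints gives the second condition. Similarly, $y_{(-1)}e^\lambda=y_{(0)}e^\lambda=0$ for $y\in\mathfrak g_{(\geq1)}$.

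It remains to take $y=h_\lambda$, for which $y_{(-1)}e^\lambda=\partial e^\lambda$. We have $x_{(1)}\partial=\partial x_{(1)}+x_{(0)}$. Also $P\partial=0$, because this copy of $R(\lambda)$ consists of Virasoro primary states. The two terms in $\varphi(x,h_\lambda)e^\lambda$ therefore cancel, which completes the first condition.

## 6 Examples

### 6.1 Finite-dimensional $\mathfrak g$

In the setting of ref. [4], the presented algebra at $p=0$ is shown there to be spanned by $e_0$, $h_1$, $\mathfrak g$ and a second copy of $\mathfrak g$, which $e_0$ maps isomorphically onto the first. By Section 3.3, this space embeds in the quotient of $\widehat S$ by (2.5). The algebra $S(\mathfrak g^+)$ of ref. [4] is therefore a quotient of $\widehat S$.

The condition $\Delta\leq1$ now gives a bound at all levels. Every root $\gamma$, with coefficient $n$ of $\alpha_0$, satisfies

$$(\gamma|\gamma)+n(n+1)\leq2\,,$$

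and it has multiplicity one in case of equality.

For $\lambda=\theta$, formula (5.2) gives $\ell(x,y)v=(x,v)\,y$. This agrees with the tensor found in ref. [4] for affine $\mathfrak g^+$.

### 6.2 A diagram where the quadratic relations fail

Take two triangles with simple roots $x_0,x_1,x_2$ and $y_0,y_1,y_2$. Join node $1$ to $x_0$ and $y_0$. Attach one further node to $x_1$ and another to $y_1$, and attach the grey node to node $1$.

Removing node $1$ from the white diagram leaves $A_2^{++}\oplus A_2^{++}$, with determinant $9$. Also $\det A=42$ and $\det B=-9$, so the invertibility assumptions of ref. [7] hold. Condition (3.7) holds as well, so the algebra presented in ref. [7] maps onto $\widehat W$.

Let $\mathcal R$ be the set of $\gamma\in M$ with $\Delta(\gamma)=1$ and $e^\gamma\in\widehat W$. It is invariant under the Weyl group of $\mathfrak a$, by integrability. By (3.2), it contains the sum of any two of its elements that have inner product $-1$. Put $\delta_x=\sum x_i$, $\delta_y=\sum y_i$ and $\nu=\delta_x-\delta_y$.

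The set $\mathcal R$ contains $\beta$ and $x_1+x_2-\beta$. Weyl reflections give

$$\beta+\alpha_1+x_0+y_0\in\mathcal R\,,\qquad x_1+x_2-\beta-\alpha_1\in\mathcal R\,.$$

These have inner product $-1$, so $\delta_x+y_0\in\mathcal R$. The Weyl group of the second triangle fixes $\delta_x$ and is transitive on the real roots of that triangle. Hence $\nu+y_0\in\mathcal R$.

The vector $\nu$ is null and orthogonal to $y_0$, $\alpha_1$ and $\beta$. Reflections in $y_0$ and $\alpha_1$ give $\nu-\alpha_1\in\mathcal R$, and adding $\beta+\alpha_1$ gives $\beta+\nu\in\mathcal R$. By symmetry, $\beta-\nu\in\mathcal R$.

By (3.8), $[f_{0k},f_{0k}]=\pm2e^{-2\beta}$ for $k\in I_0$. Using (3.2) and (3.3), and working modulo $\partial V$, we find

$$[e^{\beta+\nu},e^{-2\beta}]=\pm2\,\nu(-1)e^{\nu-\beta}\,,\qquad[e^{\beta-\nu},\nu(-1)e^{\nu-\beta}]=\pm\nu(-1)1\,.$$

The ideal generated by $[f_{0k},f_{0k}]$ in $\widehat W$ thus contains a non-zero Cartan element. The corresponding ideal in the presented algebra then has a non-zero component in degree zero. It cannot be contained in the ideal factored out in ref. [7], which intersects the local part trivially. Hence $[f_{0k},f_{0k}]\neq0$ in the THA $W$ of that reference, which proves (D).

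## 7 Conclusions

The states (3.5) solve the linear relations of a tensor hierarchy algebra for every diagram satisfying (2.1), and come with an integrable representation on $V$. The quadratic relations can be added under the positivity condition (P), which covers the affine, over-extended and very extended algebras used in extended geometry. In the over-extended case, the simple algebra is determined at all levels by (1.1).

Several questions remain open. We have not shown that the presented algebra has no weight-zero elements beyond the Cartan subalgebra. This is what is needed to identify the formal definition in ref. [8] with the simple algebra of Section 4. Nor have we shown that the complement of $\mathfrak k^{++}$ in $S^0$ can be chosen as a subalgebra, as expected in refs. [8, 9].

For the diagram of Section 6.2, we do not know whether the relations including (2.5) have some other non-zero solution. Weights violating (2.1), such as fundamental weights of short nodes, are not covered. Finally, for very extended algebras we have proved existence, but their content at all levels is still unknown.

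## References

[1] V. G. Kac, *Lie superalgebras*, Adv. Math. **26** (1977) 8.

[2] J. Palmkvist, *The tensor hierarchy algebra*, J. Math. Phys. **55** (2014) 011701, arXiv:1305.0018.

[3] L. Carbone, M. Cederwall and J. Palmkvist, *Generators and relations for Lie superalgebras of Cartan type*, J. Phys. **A52** (2019) 055203, arXiv:1802.05767.

[4] M. Cederwall and J. Palmkvist, *Tensor hierarchy algebras and extended geometry I: Construction of the algebra*, JHEP **02** (2020) 144, arXiv:1908.08695.

[5] G. Bossard, A. Kleinschmidt, J. Palmkvist, C. N. Pope and E. Sezgin, *Beyond $E_{11}$*, JHEP **05** (2017) 020, arXiv:1703.01305.

[6] M. Cederwall and J. Palmkvist, *Tensor hierarchy algebras and restricted associativity*, Algebr. Represent. Theory **28** (2025) 1369, arXiv:2207.12417.

[7] M. Cederwall and J. Palmkvist, *Cartanification of contragredient Lie superalgebras*, arXiv:2309.14423.

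[8] M. Cederwall and J. Palmkvist, *Tensor hierarchy algebra extensions of over-extended Kac–Moody algebras*, Commun. Math. Phys. **389** (2022) 571, arXiv:2103.02476.

[9] M. Cederwall and J. Palmkvist, *Gradient structures from extensions of over-extended Kac–Moody algebras*, JHEP **08** (2025) 200, arXiv:2503.17779.

[10] I. B. Frenkel and V. G. Kac, *Basic representations of affine Lie algebras and dual resonance models*, Invent. Math. **62** (1980) 23.

[11] R. E. Borcherds, *Vertex algebras, Kac–Moody algebras, and the Monster*, Proc. Natl. Acad. Sci. USA **83** (1986) 3068.

[12] D. Friedan, E. Martinec and S. Shenker, *Conformal invariance, supersymmetry and string theory*, Nucl. Phys. **B271** (1986) 93.

[13] P. Henry-Labordère, B. Julia and L. Paulot, *Borcherds symmetries in M-theory*, JHEP **04** (2002) 049.

[14] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press (1990).

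[15] V. G. Kac, *Vertex algebras for beginners*, 2nd ed., American Mathematical Society (1998).

[16] U. Ray, *Automorphic forms and Lie superalgebras*, Springer (2006).
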